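\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rmlf}{\mathrm{RMLF}}
\newcommand{\setf}{\mathrm{SETF}}
\newcommand{\srpt}{\mathrm{SRPT}}
\newcommand{\opt}{\mathrm{OPT}}

\begin{document}
\title{The Optimal Competitive Ratio of Blind Policies with Extra Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the average sojourn time under blind scheduling policies whose machines are a factor $1+\e$ faster than those of the offline optimum. On one machine, we show that a randomized multilevel feedback algorithm is $O(\log(1/\e))$-competitive. This improves exponentially on the classical bound $1+1/\e$ and is optimal up to a constant factor. On two or more identical machines, we show that the optimal ratio is $\Theta(1/\e)$. The single-machine bound is obtained by carrying a busy period argument from heavy traffic analysis over to worst-case input.
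\end{abstract}

\noindent\textit{Keywords: flow time, non-clairvoyant scheduling, resource augmentation, competitive ratio, busy period, randomized multilevel feedback}

\section{Introduction}
A pre-emptive scheduler is usually judged by how long jobs stay in the system on average. This quantity is called the average sojourn time or flow time. On a single machine it is minimized by the Shortest Remaining Processing Time ($\srpt$) policy \cite{schrage}, which has to be told the size of every job. Operating systems and servers rarely have that information. They use \emph{blind}, or non-clairvoyant, policies, which discover the size of a job only by finishing it.

In the worst case, blindness is expensive. Motwani, Phillips and Torng \cite{mpt} proved that on instances with $n$ jobs, the competitive ratio of a blind policy is $\Omega(n^{1/3})$ if it is deterministic and $\Omega(\log n)$ if it is randomized. Kalyanasundaram and Pruhs proposed two remedies. One is the Randomized Multilevel Feedback ($\rmlf$) algorithm \cite{kp03}, which Becchetti and Leonardi \cite{bl} showed to be $O(\log n)$-competitive. The other is extra speed: on a machine of speed $1+\e$, the Shortest Elapsed Time First ($\setf$) policy is $(1+1/\e)$-competitive against an optimum of unit speed, however large $n$ is \cite{kp00}. The latter result started the theory of resource augmentation.

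Spare capacity is typically small, so the value of such a guarantee lies in its dependence on $\e$. What is the best possible dependence? Randomization reduces a polynomial in $n$ to a logarithm, and one may hope that it does the same to $1/\e$. To our knowledge this has remained open. Exponential job sizes give a lower bound of order $\log(1/\e)$, while no upper bound that is independent of $n$ has improved on the order $1/\e$.

The gap is wider on $m$ identical machines. Chekuri, Goel, Khanna and Kumar \cite{cgkk} gave the first blind algorithm with a ratio polynomial in $1/\e$. The best bounds that we know of are $O(1/\e^2)$, and follow from results for more general models \cite{ep,ikmp}; see also \cite{bimp} for $\setf$ and fractional flow time. If sizes are known, then $\srpt$ achieves $O(1/\e)$ \cite{fm}. Recent work has mostly relaxed blindness in another way, by revealing partial size information during processing \cite{little,late,gradual}.

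Our starting point is a result from queueing theory. Bansal, Kamphorst and Zwart \cite{bkz} proved that in a GI/GI/1 queue with load $\rho$ close to one, and under moment conditions, $\rmlf$ is within a factor $O(\log(1/(1-\rho)))$ of $\srpt$. Their idea is that the $n$ in the competitive ratio need only count the jobs in one busy period. This number is normally polynomial in $1/(1-\rho)$, and the exceptions are so unlikely that a crude estimate suffices for them. We show that this idea does not need random input: the extra speed $\e$ can take the place of $1-\rho$.

Let $c_m(\e)$ be the best competitive ratio of a randomized blind policy on $m$ machines of speed $1+\e$. Our main theorem determines its order for every $m$:
\begin{equation}
 c_1(\e)=\Theta\bigl(\log(1/\e)\bigr),\qquad c_m(\e)=\Theta(1/\e)\quad\text{for all } m\geq2.
 \label{eq:intro}
\end{equation}
Thus randomization gives an exponential improvement on one machine, and only a constant factor as soon as there is a second one.

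The main difficulty is that an adversary can put arbitrarily many jobs, of arbitrarily many scales, in a single busy period. We therefore work with a nested family of busy periods, one for each scale. A long busy period of the fast machine leaves the slow machine with a backlog. We deduce that for every job that the optimum has not finished, these busy periods contain only $O(1/\e)$ relevant jobs and $O(\log(1/\e))$ relevant scales. The algorithm can then be tuned as if the instance had $1/\e$ jobs. Several ingredients are borrowed. The exponentially distributed targets, and the distinction between jobs that are stopped far from and close to completion, are from \cite{kp03,bl}. Bounding the optimum by covering constraints at a fixed time is in the spirit of \cite{bp,gkpw}.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:alg} describes the algorithm. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:proof} proves the single-machine upper bound from two propositions on busy periods, which are established in Section~\ref{sec:busy}. Section~\ref{sec:rest} proves the other three bounds in \eqref{eq:intro}, and Section~\ref{sec:concl} lists what remains open.

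\section{Preliminaries}\label{sec:prelim}
\subsection*{Instances and schedules}
An instance $\I$ consists of jobs $1,\ldots,n$ with release times $r_1\leq\cdots\leq r_n$ and sizes $p_j>0$. A job with a lower index is called older. There are $m$ identical machines of speed $s$, and pre-emption and migration are free. Equivalently, each job may be served at rate at most $s$, and the total rate is at most $ms$. The service that job $j$ has received by time $t$ is $a_j(t)$. The job is \emph{present} if $r_j\leq t$ and $a_j(t)<p_j$.

If $N(t)$ jobs are present at time $t$, then the total sojourn time is $F=\int N(t)\,\mathrm{d}t$. The minimum of $F$ over all schedules of speed one is denoted by $F_\opt(\I)$. We fix a schedule that attains it. We write $O(t)$ for the set of jobs present in that schedule, and $N^*(t)=|O(t)|$.

\subsection*{Blind policies}
A policy is blind if its decisions up to time $t$ depend only on the releases and completions up to time $t$, and on its own random choices. The instance is fixed before these choices are made. Throughout, the policy runs at speed
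\[
 s=1+\e,\qquad 0<\e\leq1,
\]
and we abbreviate $L=\log_2(1/\e)$. A policy $\pi$ is $c$-competitive if $\E[F_\pi(\I)]\leq c\,F_\opt(\I)$ for all $\I$. The infimum of such $c$ over all blind policies is $c_m(\e)$.

The policy $\setf$ serves the jobs with the least attained service at the highest feasible rate, and divides capacity equally among tied jobs.

\subsection*{Asymptotic relations}
The symbols $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ in our results refer to $\e\downarrow0$. Their implied constants do not depend on $m$ or on the instance.

\section{A multilevel feedback algorithm for extra speed}\label{sec:alg}
A multilevel algorithm interrupts a job whenever its attained service reaches a target, and lowers its priority. The danger is that many jobs are interrupted just before they would have finished. $\rmlf$ guards against this by subtracting an exponential random variable from the targets, with a rate that grows logarithmically in the index of the job. We use a rate of order $\log(1/\e)$ for all jobs. As in the extension of $\rmlf$ in \cite{bkz}, the queues are indexed by $\Z$, so that no lower bound on the sizes is needed. Figure~\ref{fig:alg} states the resulting single-machine algorithm.

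\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.88\textwidth}\small
\textbf{Algorithm $\rmlf_\e$.}
\begin{itemize}
\item When job $j$ is released, draw an independent $\beta_j$ with $\P(\beta_j>b)=2^{-(4L+2)b}$ for $b\geq0$. Set $U_j=1-\min\{\beta_j,1/4\}$.
\item The targets of job $j$ are $T_{j,k}=2^kU_j$ for $k\in\Z$.
\item A present job $j$ belongs to queue $Q_k$ if $T_{j,k-1}\leq a_j(t)<T_{j,k}$.
\item Serve the oldest job of the non-empty queue with the lowest index.
\end{itemize}
\end{minipage}}
\caption{The algorithm $\rmlf_\e$.}\label{fig:alg}
\end{figure}

A new job starts service at once. Jobs that are released together are served in rounds $k=\ldots,-1,0,1,\ldots$, where round $k$ brings each of them to its $k$-th target. This is well defined, because the rounds up to $k$ take a total time that vanishes as $k\to-\infty$.

Job $j$ is served in $Q_k$ only when every older job has finished or has left $Q_k$. Hence, at all times,
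\begin{equation}
 i<j\ \text{ and }\ a_j(t)>T_{j,k-1}\quad\Longrightarrow\quad a_i(t)\geq\min\{p_i,T_{i,k}\}.
 \label{eq:order}
\end{equation}

\section{Main result}\label{sec:main}
The first theorem states that $\rmlf_\e$ is competitive not only on average over time, but at almost every moment.

\begin{theorem}\label{thm:one}
On one machine of speed $1+\e$, the algorithm $\rmlf_\e$ satisfies
\begin{equation}
 \E[N(t)]\leq\bigl(71\log_2(1/\e)+96\bigr)\,N^*(t)
 \label{eq:main}
\end{equation}
for every instance and every time $t$ that is not a release time. In particular, it is $O(\log(1/\e))$-competitive.
\end{theorem}

The second theorem shows that this cannot be improved, and settles the case of several machines.

\begin{theorem}\label{thm:rest}
The following statements hold.
\begin{enumerate}
\item[(a)] $c_1(\e)=\Omega(\log(1/\e))$.
\item[(b)] $c_m(\e)=\Omega(1/\e)$ for every $m\geq2$.
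\item[(c)] $\setf$ is $(32/\e)$-competitive for every $m\geq1$.
\end{enumerate}
\end{theorem}

Together the theorems give \eqref{eq:intro}. The principal new statements are Theorem~\ref{thm:one} and part (b). Part (a) is a direct consequence of known results on the M/M/1 queue. Part (c) adapts the age-based arguments that are used for clairvoyant policies, for instance in \cite{bt}.

\begin{remark}
At unit speed, the known ratios are polylogarithmic in $n$ for every $m$ \cite{bl}. Replacing $n$ by $1/\e$ in such a ratio is therefore not valid in general, by part (b). The instances behind part (b) have $\Theta(1/\e)$ scales and exponentially many jobs.
\end{remark}

\section{Proof of the single-machine bound}\label{sec:proof}
In this section and the next we fix an instance and a time $t$ that is not a release time. Jobs released after $t$ are disregarded. We write $a_j$, $N$, $O$ and $N^*$ for $a_j(t)$, $N(t)$, $O(t)$ and $N^*(t)$.

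\subsection{Proof strategy}
A present job is harmless if its remaining size is at least a fraction of order $1/L$ of its scale. The optimum has to hold a comparable amount of work, so there are only $O(LN^*)$ such jobs. The remaining jobs were interrupted just before completion. Typically they are outnumbered by harmless jobs of the same scale. This fails with probability at most $\e$ per job, which we can afford because the current busy periods contain only $O(N^*/\e)$ relevant jobs.

The set of present jobs depends on all the random choices in a complicated way. We never condition on it. Instead, we use estimates that hold for every outcome, and control the randomness by a maximal inequality over a family of sets that is fixed in advance.

\subsection{Nested busy periods}
For $k\in\Z$, the work that remains below the $k$-th targets at time $u$ is
\[
 V_k(u)=\sum_{j:\,r_j\leq u}\bigl(\min\{p_j,T_{j,k}\}-a_j(u)\bigr)^+ .
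\]
This work has priority over all other work. So $V_k$ is the workload of a queue of speed $s$ that receives work $\min\{p_j,T_{j,k}\}$ at time $r_j$. Let
\[
 \tau_k=\max\{u\leq t:\ V_k(u-)=0\}
\]
be the start of its current busy period, which equals $t$ if $V_k(t)=0$. The times $\tau_k$ are non-increasing in $k$, and $\tau_k=t$ for all sufficiently small $k$.

Let $J$ be the set of jobs with $r_j\geq\tau_k$ for some $k$. For large $k$, the process $V_k$ is the total workload. Hence $J$ contains all present jobs and does not depend on the $U_j$. The \emph{height} of $j\in J$ is
\[
 g_j=\min\{k:\ r_j\geq\tau_k\},
\]
and $G=\{g_j:j\in J\}$ is the set of heights that occur. Heights are non-increasing in $j$.

\begin{proposition}\label{prop:busy}
For any values $U_1,\ldots,U_n\in[3/4,1]$, we have
\begin{equation}
 \min\{p_j,T_{j,g_j-1}\}\leq a_j\leq T_{j,g_j}\qquad\text{for all } j\in J,
 \label{eq:sandwich}
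\end{equation}
and moreover
\begin{align}
 \sum_{j\in J}\min\bigl\{(p_j-a_j)2^{-g_j},\,1\bigr\}&\leq 2N^*,\label{eq:volume}\\
 \sum_{j\in J}a_j2^{-g_j}&\leq 4N^*/\e,\label{eq:size}\\
 |G|&\leq(L+6)N^*.\label{eq:scales}
\end{align}
\end{proposition}

Inequality \eqref{eq:size} takes over the role of the moment bounds on busy periods in \cite{bkz}. The next proposition shows that the heights are nearly deterministic. Let $\bar g_j$ and $\bar G$ be the heights and their set when all $U_j$ equal one.

\begin{proposition}\label{prop:det}
For any values $U_1,\ldots,U_n\in[3/4,1]$ and all $j\in J$, we have $\bar g_j\leq g_j\leq\bar g_j+1$.
\end{proposition}

We postpone both proofs to Section~\ref{sec:busy}.

\subsection{Typical jobs: the work of the optimum}
Job $j$ has \emph{class} $k$ if $\frac58 2^k<p_j\leq\frac54 2^k$. Such a job finishes in $Q_k$ or $Q_{k+1}$, because $T_{j,k-1}\leq 2^{k-1}$ and $T_{j,k+1}\geq\frac32 2^k$. Put
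\[
 \gamma=\frac1{8L+4}\leq\frac14 .
\]
We call a job $j$ of class $k$ \emph{good} if $p_j-T_{j,k}\geq\gamma2^k$, and \emph{bad} if $0<p_j-T_{j,k}<\gamma2^k$. A job may be neither. These properties depend only on $p_j$ and $U_j$. A bad job of class $k$ is \emph{stuck} if $a_j=T_{j,k}$. Let $N_0$ be the number of present jobs that are not stuck.

Consider a present job $j$ of class $k$ in queue $Q_\ell$. By \eqref{eq:sandwich},
\begin{equation}
 \ell\in\{g_j,\,g_j+1\}.
 \label{eq:level}
\end{equation}
If $j$ is not stuck, then one of three cases applies.
\begin{enumerate}
\item $a_j>T_{j,\ell-1}$. Then $\ell=g_j$ by \eqref{eq:sandwich}, and $j$ is the oldest job in $Q_\ell$ by \eqref{eq:order}. There are at most $|G|$ such jobs.
\item $a_j=T_{j,\ell-1}$ and $\ell\leq k$. Then $p_j-a_j\geq\frac58 2^\ell-2^{\ell-1}\geq 2^{g_j}/8$.
\item $a_j=T_{j,\ell-1}$ and $\ell=k+1$. Then $j$ is good, so $p_j-a_j\geq\gamma2^k\geq\gamma2^{g_j}/2$.
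\end{enumerate}
A job in case 2 or 3 contributes at least $\gamma/2$ to the sum in \eqref{eq:volume}. Together with \eqref{eq:scales}, this gives
\begin{equation}
 N_0\leq\bigl(L+6+4/\gamma\bigr)N^*.
 \label{eq:typical}
\end{equation}

\subsection{Stuck jobs: a maximal inequality}
The distribution of the targets enters the proof only through the following lemma.

\begin{lemma}\label{lem:marks}
Every job $j$ satisfies $\P(j\text{ is bad})\leq\frac12\P(j\text{ is good})+\e$.
\end{lemma}

\begin{proof}
Let $j$ have class $k$ and put $b=1-p_j2^{-k}$. Then $(p_j-T_{j,k})2^{-k}=\min\{\beta_j,1/4\}-b$. Note that $(4L+2)\gamma=1/2$.

If $b+\gamma\leq1/4$, then
\[
 \P(j\text{ is good})=\P(\beta_j\geq b+\gamma)\geq2^{-1/2}\,\P(\beta_j>b)=2^{-1/2}\,\P(j\text{ is good or bad}),
\]
and the claim follows from $\sqrt2-1\leq1/2$. If $b+\gamma>1/4$, then
\[
 \P(j\text{ is bad})\leq\P(\beta_j>1/4-\gamma)=2^{-L}=\e.\qedhere
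\]
\end{proof}

Define the independent random variables
\[
 Z_j=\ind(j\text{ is bad})-\ind(j\text{ is good})-2\e .
\]
A \emph{final segment} of class $k$ is the set of all jobs of class $k$ whose index is at least some given number. It may be empty. Let $X_k\geq0$ be the maximum of $\sum_{j\in S}Z_j$ over all final segments $S$ of class $k$.

\begin{lemma}\label{lem:max}
For every $k$ we have $\E[X_k]\leq1/\ln2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marks},
\[
 \E\bigl[2^{Z_j}\bigr]=4^{-\e}\Bigl(1+\P(j\text{ is bad})-\tfrac12\P(j\text{ is good})\Bigr)\leq4^{-\e}(1+\e)\leq1 .
\]
List the jobs of class $k$ from youngest to oldest. This list is deterministic. The successive products of the variables $2^{Z_j}$ along it form a non-negative supermartingale that starts at one. The maximal inequality gives $\P(X_k\geq x)\leq2^{-x}$, and integrating over $x\geq0$ proves the lemma.
\end{proof}

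Now let $k$ be a class that contains a stuck job. Let $f$ be its oldest stuck job, and let $S_k$ be the final segment of class $k$ that starts with $f$. It contains all stuck jobs of class $k$. Their number is therefore at most
\begin{equation}
 \#\{j\in S_k:\ j\text{ is bad}\}\leq\#\{j\in S_k:\ j\text{ is good}\}+2\e|S_k|+X_k .
 \label{eq:stuck}
\end{equation}
We sum the three terms on the right over all such classes.

\emph{First term.} Job $f$ has neither finished nor reached $T_{f,k+1}$. By \eqref{eq:order}, every $j>f$ has $a_j\leq T_{j,k}$. So every good job in $S_k$ is present, and it is not stuck. The sets $S_k$ are disjoint, so the first terms add up to at most $N_0$.

\emph{Second term.} Job $f$ is in $Q_{k+1}$, so $g_f\in\{k,k+1\}$ by \eqref{eq:level}. Every $j\in S_k$ belongs to $J$ and has $g_j\leq g_f\leq k+1$. By \eqref{eq:sandwich},
\[
 a_j\geq\min\bigl\{\tfrac58 2^k,\ \tfrac38 2^{g_j}\bigr\}\geq\tfrac5{16}2^{g_j}.
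\]
Inequality \eqref{eq:size} now yields $\sum_k|S_k|\leq13N^*/\e$. The second terms add up to at most $26N^*$.

\emph{Third term.} Proposition~\ref{prop:det} and $g_f\in\{k,k+1\}$ imply $|\bar g_f-k|\leq1$. Hence $k$ belongs to the set $\mathcal K=\bar G+\{-1,0,1\}$, which is deterministic. Applying \eqref{eq:scales} with all $U_j=1$ gives $|\mathcal K|\leq3(L+6)N^*$.

We have shown that, for every outcome,
\[
 N\leq2N_0+26N^*+\sum_{k\in\mathcal K}X_k .
\]
Taking expectations and using \eqref{eq:typical} and Lemma~\ref{lem:max}, we find
\begin{equation}
 \E[N]\leq\Bigl(\frac8\gamma+26+\Bigl(2+\frac3{\ln2}\Bigr)(L+6)\Bigr)N^*\leq\Bigl(\frac8\gamma+7L+64\Bigr)N^*.
 \label{eq:general}
\end{equation}
Since $8/\gamma=64L+32$, this is \eqref{eq:main}. Integration over $t$ gives the competitive ratio, and Theorem~\ref{thm:one} follows. \qed

\begin{remark}\label{rem:oblivious}
At a small cost, the algorithm need not know $\e$. The bound \eqref{eq:general} holds for any distribution of $U_j$ on $[3/4,1]$ and any $\gamma\in(0,1/4]$ that satisfy the conclusion of Lemma~\ref{lem:marks}. Take $U_j=1-\psi(E_j)$, where $E_j$ is standard exponential and $\psi(x)=\frac14(1-1/\ln(e+x))$. Put $x_0=\ln(1/\e)$ and $\gamma=\psi(x_0+\frac13)-\psi(x_0)$. Since $\psi$ is increasing and concave, $\P(\psi(E_j)\geq b+\gamma)\geq e^{-1/3}\P(\psi(E_j)>b)$ for $b\leq\psi(x_0)$. For larger $b$ we have $\P(\psi(E_j)>b)\leq\e$. As $e^{1/3}<3/2$, the conclusion of the lemma holds. Finally $\gamma\geq\psi'(x_0+\frac13)/3$, so this one algorithm is $O(\log(1/\e)(\log\log(1/\e))^2)$-competitive for all $\e$ simultaneously.
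\end{remark}

\section{Bounds on the nested busy periods}\label{sec:busy}
This section contains no probability. The values $U_j\in[3/4,1]$ are arbitrary and fixed.

\subsection{A covering inequality}
At time $\tau_k$, every job released before $\tau_k$ has finished or has reached its $k$-th target. During $(\tau_k,t)$ the machine works without interruption on $V_k$. It therefore serves only jobs released at or after $\tau_k$, and none of them beyond its $k$-th target. These are exactly the jobs of $J$ with $g_j\leq k$, so
\begin{equation}
 \sum_{j\in J:\,g_j\leq k}a_j=s\,(t-\tau_k).
 \label{eq:identity}
\end{equation}
The same observations, applied with $k=g_j-1$ and with $k=g_j$, give the two inequalities in \eqref{eq:sandwich}. In particular $a_j\leq2^{g_j}$.

For $j\in J$, define
\[
 d_j=\min\{p_j,2^{g_j+1}\}-a_j/s .
\]
Because $a_j\leq2^{g_j}$ and $1-1/s\geq\e/2$, we have
\begin{equation}
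 d_j\geq\min\{p_j-a_j,\,2^{g_j}\}+\tfrac\e2a_j\geq0 .
 \label{eq:d}
\end{equation}

\begin{lemma}\label{lem:cover}
For every $k\in\Z$,
\[
 \sum_{j\in J:\,g_j\leq k}d_j\ \leq\sum_{j\in J\cap O:\,g_j\leq k}2^{g_j+1}.
\]
\end{lemma}

\begin{proof}
A job with $g_j\leq k$ that is not in $O$ was processed entirely within $[\tau_k,t]$ by the optimal schedule. The total size of these jobs is at most $t-\tau_k$. Therefore
\[
 \sum_{j\in J:\,g_j\leq k}\min\{p_j,2^{g_j+1}\}\leq t-\tau_k+\sum_{j\in J\cap O:\,g_j\leq k}2^{g_j+1}.
\]
Substituting \eqref{eq:identity} for $t-\tau_k$ proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:busy}}
We have already shown \eqref{eq:sandwich}. Multiply the inequality of Lemma~\ref{lem:cover} by $2^{-k-1}$ and sum over $k\in\Z$. Since $\sum_{k\geq g}2^{-k-1}=2^{-g}$, we obtain
\[
 \sum_{j\in J}d_j2^{-g_j}\leq2N^*.
\]
In view of \eqref{eq:d}, this implies both \eqref{eq:volume} and \eqref{eq:size}.

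To prove \eqref{eq:scales}, let $k\in G$. Then $\tau_k<\tau_{k-1}$, and so $V_k(\tau_{k-1}-)>0$ while $V_{k-1}(\tau_{k-1}-)=0$. Hence some job $i$ released before $\tau_{k-1}$ is in $Q_k$ at time $\tau_{k-1}$. This job was not released before $\tau_k$, as it has not reached its $k$-th target. So $g_i=k$ and $a_i\geq T_{i,k-1}\geq\frac38 2^k$. By \eqref{eq:d} and Lemma~\ref{lem:cover},
\[
 \frac{3\e}{16}\,2^k\leq\sum_{j\in J\cap O:\,g_j\leq k}2^{g_j+1}.
\]
With $A=11/\e$, it follows that
\[
 1\leq\sum_{j\in J\cap O:\,g_j\leq k}\min\bigl\{1,\,A2^{g_j-k}\bigr\}.
\]
Summing over $k\in G$ gives
\[
 |G|\leq N^*\sum_{h\geq0}\min\{1,A2^{-h}\}\leq N^*(\log_2A+2)\leq(L+6)N^*.
\]
In the middle step we wrote $\log_2A=h_0+x$ with $h_0$ an integer and $x\in[0,1)$. The series then equals $h_0+1+2^x$, and $2^x\leq1+x$. \qed

\subsection{Proof of Proposition~\ref{prop:det}}
Let $\bar V_k$ and $\bar\tau_k$ correspond to the choice $U_j=1$ for all $j$. The workload of a queue is monotone in the sizes of the arriving jobs, and $2^{k-1}\leq T_{j,k}\leq2^k$. Hence $\bar V_{k-1}\leq V_k\leq\bar V_k$ at all times, and
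\[
 \bar\tau_k\leq\tau_k\leq\bar\tau_{k-1}.
\]
From $r_j\geq\tau_{g_j}\geq\bar\tau_{g_j}$ we get $\bar g_j\leq g_j$. From $r_j\geq\bar\tau_{\bar g_j}\geq\tau_{\bar g_j+1}$ we get $g_j\leq\bar g_j+1$. \qed

\section{Lower bounds and several machines}\label{sec:rest}
This section proves Theorem~\ref{thm:rest}. For the lower bounds we use random instances. If a policy is $c$-competitive, then $\E[F_\pi]\leq c\,\E[F_\opt]$ also holds when the instance is random.

\subsection{One machine: the M/M/1 queue}
Bansal \cite{bansal} proved that in an M/M/1 queue with unit speed, unit mean size and load $\rho$, the stationary mean sojourn time under $\srpt$ satisfies
\begin{equation}
 \E[T_\srpt]=\Theta\left(\frac1{(1-\rho)\log(1/(1-\rho))}\right)\qquad\text{as }\rho\uparrow1.
 \label{eq:mm1}
\end{equation}
Take as instance the first $n$ jobs of this queue with $\rho=1-\e$. The $\srpt$ schedule of the infinite queue, restricted to these jobs, is feasible. The queue regenerates at the start of each busy period, so the renewal reward theorem gives $\limsup_n\E[F_\opt]/n\leq\E[T_\srpt]$.

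Under a blind policy, completions occur at a rate equal to the total service rate, whichever jobs are served, because sizes are exponential. This rate is at most $s$. The number of jobs present is thus stochastically at least that under First In First Out at speed $s$. It follows that $\liminf_n\E[F_\pi]/n\geq1/(s-\rho)=1/(2\e)$. Comparison with \eqref{eq:mm1} proves part (a).

\subsection{Several machines: nested batches}
Let $m\geq2$ and $\e\leq1/72$. As in the lower bound of Leonardi and Raz \cite{lr}, we make the policy fall behind at many scales at once. Extra speed gradually removes such a deficit, so we renew it continually at each scale.

Put $h=\lfloor m/2\rfloor\geq m/3$. A \emph{batch of rank $k$} consists of $h$ long jobs of size $2^{k+1}$ and $2(m-h)$ short jobs of size $2^k$, released together. The set of long jobs is uniformly random, independently for each batch. A batch has between $3m/2$ and $2m$ jobs. At unit speed it can be completed in time $2^{k+1}$, with all machines busy throughout. We call this interval the \emph{slot} of the batch.

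A $0$-\emph{cycle} is a single slot of rank $0$. A $k$-\emph{cycle} is a slot of rank $k$, followed immediately by two consecutive $(k-1)$-cycles. By induction, a $k$-cycle has length $(k+1)2^{k+1}$, and each of the ranks $0,\ldots,k$ occupies the same share of this time. The instance is one $K$-cycle, where
\[
 K=\lfloor1/(36\e)\rfloor-1 .
\]
Let $D$ be its length. Completing every batch within its slot shows that $F_\opt\leq2mD$.

Fix a blind policy, and let $W_k(t)$ be the remaining work at time $t$ of all released jobs of rank at most $k$.

\begin{lemma}\label{lem:lag}
If $t$ lies in a $k$-cycle, after the first slot of that cycle, then $\E[W_k(t)]\geq m2^k/18$.
\end{lemma}

\begin{proof}
Measure time from the start of the cycle. No job of its first batch can finish before time $2^k/s$. The service given up to that time is therefore independent of which of these jobs are long. It totals at most $m2^k$ and is spread over at least $3m/2$ jobs. So the long jobs receive at most $\frac23h2^k$ of it in expectation.

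During the rest of the slot, each long job receives at most $s2^{k+1}-2^k=(1+2\e)2^k$. Their expected remaining work at time $2^{k+1}$ is thus at least
\[
 h2^k\bigl(\tfrac13-2\e\bigr)\geq m2^k/9-m\e2^{k+1}.
\]
The jobs released during $[2^{k+1},t]$ have rank below $k$. Their total size is at least $m(t-2^{k+1})$, while the policy performs at most $ms(t-2^{k+1})$ work in this interval. Hence
\[
 \E[W_k(t)]\geq m2^k/9-m\e t\geq m2^k\bigl(\tfrac19-2\e(K+1)\bigr)\geq m2^k/18 .\qedhere
\]
\end{proof}

A present job of rank $i$ contributes at most $\sum_{k\geq i}2^{i+1-k}=4$ to $\sum_kW_k(t)2^{-k}$. If $t$ lies in a slot of rank $i$, then Lemma~\ref{lem:lag} applies to each of $k=i+1,\ldots,K$. Therefore $\E[N(t)]\geq m(K-i)/72$. The time average of $i$ is $K/2$, so $\E[F_\pi]\geq mKD/144$. We conclude that $c_m(\e)\geq K/288$, which proves part (b).

\subsection{Several machines: the upper bound}
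We use two properties of $\setf$. If a present job is served at a rate below $s$, then the whole capacity $ms$ goes to jobs whose attained service is no larger than its own. If at least $m$ present jobs have attained service below $x$, then the whole capacity goes to such jobs.

Fix $t$ and $k\in\Z$, and put $x=2^k$. Call a present job $j$ \emph{overdue at level $k$} if $x/2\leq a_j(t)<x$ and $t-r_j\geq4x/\e$. Let $n_k$ be the number of these jobs. Suppose that $n_k>0$, and let $j$ be the oldest of them.

Let $\tau\leq r_j$ be the earliest time such that, throughout $[\tau,r_j)$, at least $m$ present jobs have attained service below $x$. By minimality, fewer than $m$ jobs released before $\tau$ are present at time $\tau$ with attained service below $x$. During $[\tau,t]$, the whole capacity goes to jobs with attained service below $x$, except possibly when $j$ is served at rate $s$. These exceptional times have measure at most $x/s$.

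Let $R$ be the set of jobs released in $[\tau,t]$. The preceding paragraph has two consequences. First, $a_i(t)\leq2x$ for all $i\in R$. Second, since $t-\tau\geq4x/\e$,
\[
 B:=\sum_{i\in R}a_i(t)\geq ms(t-\tau)-2mx\geq m(1+\e/2)(t-\tau).
\]
The jobs of $R$ that the optimum has finished have total size at most $m(t-\tau)$. Also $B\geq n_kx/2$. Therefore
\[
 \sum_{i\in R\cap O(t)}a_i(t)\geq B-m(t-\tau)\geq\frac{\e}{3}B\geq\frac{\e}{6}\,n_kx .
\]
Dividing by $\e x/6$ and summing over $k$, we obtain
\[
 \sum_kn_k\leq\frac6\e\sum_{i\in O(t)}\ \sum_{k:\,2^{k+1}\geq a_i(t)}a_i(t)2^{-k}\leq\frac{24}\e N^*(t).
\]

Every job has positive attained service immediately after its release. A present job $j$ with $t-r_j\geq8p_j/\e$ is therefore overdue at its level. Consequently,
\[
 F_\setf\leq\frac{24}\e F_\opt+\frac8\e\sum_jp_j\leq\frac{32}\e F_\opt .
\]
This proves part (c), and with it Theorem~\ref{thm:rest}. \qed

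\section{Conclusion}\label{sec:concl}
We have determined, up to constant factors, how well a randomized blind policy can do with speed $1+\e$. The optimal ratio is of order $\log(1/\e)$ on one machine and of order $1/\e$ on two or more. On one machine, no adversarial input is worse for blind scheduling than the M/M/1 queue in heavy traffic, apart from a constant factor.

We have not optimized the constants, and we do not know whether the iterated logarithms in Remark~\ref{rem:oblivious} can be removed. Our results also leave open the optimal ratio of deterministic policies on one machine, and whether a polylogarithmic ratio is possible for weighted sojourn times.

\end{document}
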